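\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\err}{\Big\|x_0-\frac{\hat x}{\|\hat x\|}\Big\|}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Cyl}{Cyl}

\title{A Short Proof of $1$-Bit Recovery\\ via Hinge Loss Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Genzel and Stollenwerk showed that a unit vector in a convex set can be estimated from $m$ one-bit Gaussian measurements by minimizing the hinge loss. We give a short proof of all three of their recovery theorems. It rests on a single deviation inequality, obtained in a few lines from textbook facts, and needs neither bounds for multiplier processes nor the small ball method. For noisy measurements and subsets of the unit ball, we obtain the original statement. For noiseless measurements and general convex sets, a pointwise inequality for the hinge loss separates the signal direction from its orthogonal complement. This merges the two original theorems into one and lowers the required number of measurements: the error rates $O(m^{-1/4})$ and $O(m^{-1/2})$ become $O(m^{-1/3})$ and $O(m^{-1})$, respectively.

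\medskip
\noindent\textbf{Key words.} $1$-bit compressed sensing, hinge loss, Gaussian width, contraction principle

\section{Introduction}

We study the estimation of a unit vector $x_0\in\R^n$ from binary observations
\[
 y_i=f_i(\ip{a_i}{x_0})\in\{-1,+1\},\qquad i=1,\dots,m,
\]
with Gaussian \emph{measurement vectors} $a_i$ and possibly random \emph{quantizers} $f_i$. Prior knowledge about $x_0$ is expressed by a convex \emph{signal set} $K\ni x_0$. With the \emph{hinge loss} $\ell(z)=\max\{0,1-z\}$, the estimator is a solution $\hat x$ of
\begin{equation}\label{eq:P}\tag{$P_K$}
 \min_{x\in K}\ \bar{\mathcal R}(x),\qquad
 \bar{\mathcal R}(x):=\frac1m\sum_{i=1}^m\ell(y_i\ip{a_i}{x}).
\end{equation}

Genzel and Stollenwerk \cite{GS20} proved that this program recovers the direction of $x_0$, although $\ell$ is piecewise linear. They split the excess risk into a linear term and a remainder, and they control these by Mendelson's multiplier inequality \cite{Men16} and small ball method \cite{Men15}. Sets outside the unit ball call for a second small ball estimate, a further concentration lemma, and two geometric arguments of three parts each. This leads to the following question:
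\begin{quote}\itshape
 Can the same guarantees be derived directly from the convexity and the Lipschitz continuity of the hinge loss, with only elementary Gaussian computations?
\end{quote}

\subsection{Main Contributions and Overview}

The main theorem of \cite{GS20} is stated informally as Theorem~1.1 there and made precise in Theorems~2.10, 2.15, and~2.17 (we use the numbering of the arXiv version). We prove all three, the last two in a stronger form.

\begin{theorem}[Informal]
With high probability, hinge loss minimization recovers $x_0$ up to a small error $\varepsilon$ in each of the following situations.
\begin{enumerate}
\item[(i)] The set $K$ lies in the unit ball, the quantizer $f$ is positively correlated with the sign function, and $m\ge C(f)\,\varepsilon^{-2}d$, where $d$ is a local effective dimension of $K$.
\item[(ii)] The measurements are noiseless, $K$ is dilated by a factor of order $1/\varepsilon$, and $m\gtrsim\varepsilon^{-1}w(V)^2$. Here $w(V)$ is the Gaussian width of a local piece of the dilated set, projected onto $x_0^\perp$.
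\end{enumerate}
\end{theorem}

Two changes shorten the proof. First, we never split the empirical excess risk into a linear term and a remainder. A single deviation bound (Lemma~\ref{lem:dev}) then suffices, and in case (i) the curvature of the expected risk comes from one event (Lemma~\ref{lem:growth}).

Second, in case (ii) we keep only the samples near the hyperplane $x_0^\perp$ and apply the pointwise inequality \eqref{eq:key}. The remaining random process depends on $x$ only through its projection onto $x_0^\perp$. No small ball probabilities are needed, the signal set is not partitioned, and we do not have to show that minimizers lie on its boundary.

Section~\ref{sec:results} states the results and Section~\ref{sec:examples} gives two examples. Section~\ref{sec:lit} discusses earlier work and the ideas we borrow, and Section~\ref{sec:concl} concludes. All proofs are in Section~\ref{sec:proofs}. They use no result of \cite{GS20}.

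\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm, $B_2^n$ for its closed unit ball, and $P$ for the orthogonal projection onto $x_0^\perp$. We set $[z]_+=\max\{0,z\}$ and $\sign(0)=1$. The standard normal density is $\varphi$. The notation $A\lesssim B$ means $A\le CB$ for a numerical constant $C$. A hypothesis $m\gtrsim B$ means $m\ge CB$ for a sufficiently large numerical constant $C$.

\section{Main Results}\label{sec:results}

\subsection{Model Setup and Gaussian Width}

\begin{assumption}[Measurement and Signal Model]\label{ass:model}
The set $K\subset\R^n$ is convex and bounded, and $x_0\in K$ has norm one. The pairs $(a_i,y_i)$, $i=1,\dots,m$, are independent copies of $(a,y)$, where
\[
 a\sim\mathcal N(0,I_n),\qquad g:=\ip{a}{x_0},\qquad y:=f(g),
\]
and $f\colon\R\to\{-1,+1\}$ is a random function independent of $a$.
\end{assumption}

The \emph{Gaussian width} of a bounded set $T$ is $w(T)=\E\sup_{h\in T}\ip{a}{h}$. It is monotone, positively homogeneous, and translation invariant. For $z\in K$, let $\mathcal C(K,z)=\{\tau(x-z):x\in K,\ \tau\ge0\}$. The \emph{local} and \emph{conic effective dimensions} are
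\[
 d_t(K-z)=t^{-2}\,w\big((K-z)\cap tB_2^n\big)^2\quad(t>0),\qquad
 d_0(K-z)=w\big(\mathcal C(K,z)\cap B_2^n\big)^2 .
\]

\subsection{Recovery in Subsets of the Unit Ball}

\begin{assumption}[Correlation Conditions]\label{ass:corr}
The quantizer satisfies
\[
 \text{(C1)}\quad\lambda:=\E[f(g)g]>0,\qquad\qquad
 \text{(C2)}\quad\E\big[f(g)\sign(g)\,\big|\,|g|\big]\ge0\quad\text{a.s.}
\]
\end{assumption}

\begin{theorem}[Unit Ball; {\cite[Thm.~2.10]{GS20}}]\label{thm:ball}
Let Assumptions~\ref{ass:model} and~\ref{ass:corr} hold with $0\in K\subset B_2^n$, and let $\mu$ minimize $R(s):=\E\,\ell(sf(g)g)$ over $[0,1]$. Then $\mu>0$. If $t\in(0,\mu)$, $\eta\in(0,\frac12)$, and
\begin{equation}\label{eq:mball}
 m\gtrsim\lambda^{-2}\,t^{-2}\max\{d_t(K-\mu x_0),\log(\eta^{-1})\},
\end{equation}
then with probability at least $1-\eta$ every minimizer $\hat x$ of \eqref{eq:P} satisfies
\[
 \err\le\frac t\mu\lesssim t\sqrt{\log(\lambda^{-1})}.
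\]
\end{theorem}

The variants in \cite[Cor.~2.11]{GS20} follow at once, because $d_t(K-\mu x_0)$ is at most $d_0(K-\mu x_0)$ and at most $t^{-2}w(K)^2$.

\subsection{Recovery in General Convex Sets}

We now take $f=\sign$ and solve $(P_{\mu K})$, where $\mu\ge1$ is a freely chosen scaling parameter. Define a bounded cylinder around $\mu x_0$ and the projection of its feasible part:
\[
 Z:=\big\{(1+\theta)\mu x_0+v:\ |\theta|\le\tfrac12,\ v\perp x_0,\ \|v\|\le1\big\},
 \qquad V:=P(\mu K\cap Z).
\]

\begin{theorem}[General Convex Sets]\label{thm:general}
Let Assumption~\ref{ass:model} hold with $f=\sign$ and $K$ closed. If $\mu\ge1$, $\eta\in(0,\frac12)$, and
\begin{equation}\label{eq:mgen}
 m\gtrsim\mu\max\{w(V)^2,\log(\eta^{-1})\},
\end{equation}
then with probability at least $1-\eta$ every minimizer $\hat x$ of $(P_{\mu K})$ satisfies
\[
 \err\le\frac{25}{\mu}.
\]
\end{theorem}

To compare this with \cite{GS20}, write $d_0=d_0(K-x_0)$ and recall their geometric parameter
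\[
 t_0:=\max\Big\{1,\sup_{x\in\partial(\mu K)\cap\Cyl}\|x-\mu x_0\|\Big\},\qquad
 \Cyl:=\big\{x:\|Px\|\le1,\ \ip{x}{x_0}\ge\tfrac\mu2\big\}.
\]

\begin{corollary}\label{cor:general}
In Theorem~\ref{thm:general}, condition \eqref{eq:mgen} may be replaced by any one of
\begin{align}
 m&\gtrsim\mu^3\max\{w(K)^2,\log(\eta^{-1})\},\label{eq:c1}\\
 m&\gtrsim\mu^3\max\{d_0,\log(\eta^{-1})\},\label{eq:c2}\\
 m&\gtrsim\mu\,t_0^2\max\{d_0,\log(\eta^{-1})\}.\label{eq:c3}
\end{align}
\end{corollary}

Theorem~2.15 of \cite{GS20} assumes \eqref{eq:c1} or \eqref{eq:c2} with $\mu^4$ in place of $\mu^3$. Their Theorem~2.17 assumes \eqref{eq:c3} with $\mu^2$ in place of $\mu$, and also $\mu\gtrsim t_0$. Both conclude that the error is $\lesssim1/\mu$, so both are contained in Corollary~\ref{cor:general}. With the largest admissible $\mu$, conditions \eqref{eq:c1} and \eqref{eq:c2} give the rate $O(m^{-1/3})$. Condition \eqref{eq:c3} gives $O(m^{-1})$ if $t_0$ stays bounded as $\mu$ grows, which is the regime where \cite{GS20} obtains $O(m^{-1/2})$.

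\section{Examples and Applications}\label{sec:examples}

\paragraph{Sparse recovery.}
Let $K=\{x:\|x\|_1\le\sqrt s\}$ with $s\ge1$, so that $w(K)^2\lesssim D:=s\log(2n)$. For noiseless measurements and $m\gtrsim D$, take $\mu$ to be a small constant multiple of $(m/D)^{1/3}$. By \eqref{eq:c1}, the error is $\lesssim(D/m)^{1/3}$ with probability at least $1-e^{-2D}$.

\paragraph{Random bit flips.}
Suppose each sign is kept with probability $p>\frac12$ and flipped otherwise. The conditional expectation in (C2) equals $2p-1$, and $\lambda=(2p-1)\sqrt{2/\pi}$. Hence Theorem~\ref{thm:ball} applies with the noise factor $(2p-1)^{-2}$ in \eqref{eq:mball}.

\section{Related Literature}\label{sec:lit}

\subsection{Signal Processing and Compressed Sensing}

The closest work is \cite{GS20}, and we know of no other proof of its three theorems. We keep several of its ideas. The event in Lemma~\ref{lem:growth} condenses the probability estimate in their Proposition~6.6, and Lemma~\ref{lem:mu} is a variant of their Lemma~6.4. Localizing to a cylinder, accepting points in a narrow cone around $x_0$, and sliding points along $x_0$ to the boundary all appear in their Section~6.3. The new ingredients are the inequality \eqref{eq:key} and the resulting reduction to the projected set $V$.

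Plan and Vershynin \cite{PV13} used symmetrization and Gaussian concentration for a linear loss. Kolleck and Vyb\'iral \cite{KV17} adapted that approach to the hinge loss with $\ell^1$-constraints and obtained the rate $m^{-1/4}$. Lemma~\ref{lem:dev} is a standard estimate of this kind.

The improved exponents are known for other estimators, up to logarithmic factors. For effectively sparse signals, the rate $m^{-1/3}$ is attained by AdaBoost \cite{CKLG21} and, with dithering, by a ReLU program \cite{JMPS21}. Chen, Mazumdar, and Yuan \cite{CMY26} show that it cannot be improved for uniform recovery. Our results concern a fixed signal, so we do not claim optimality from their bound.

\subsection{Statistical Learning Theory}

Combining a deviation bound for a Lipschitz loss with quadratic growth of the expected risk is a well-established scheme. See Alquier, Cottet, and Lecu\'e \cite{ACL19} and, for the local form that we follow in Theorem~\ref{thm:ball}, Chinot, Lecu\'e, and Lerasle \cite{CLL20}. Their general theorems take the growth as a hypothesis, the \emph{Bernstein condition}. For the hinge loss, \cite{CLL20} verifies it when the best predictor in the class is the Bayes classifier, which fails for our linear predictors. The scheme also does not directly give Theorem~\ref{thm:general}, where $\mu x_0$ need not minimize the expected risk.

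Restricting attention to a band around a hyperplane is familiar from margin-based learning \cite{ABL17}, where it is a step of the algorithm, and from the lower bound in \cite{CMY26}. Kuchelmeister and van de Geer \cite{KG23} obtain the rate $m^{-1}$, up to a logarithm, for low-noise logistic regression over a Euclidean ball.

\section{Conclusion and Outlook}\label{sec:concl}

The guarantees of \cite{GS20} follow from one deviation inequality and two elementary facts about the hinge loss, \eqref{eq:identity} and \eqref{eq:key}. In the noiseless case, the argument shows that the roughly $m/\mu$ samples near $x_0^\perp$ are enough for recovery once their number exceeds a constant multiple of $w(V)^2$. As in \cite{GS20}, noise and general signal sets are not treated together. Our argument discards the remaining samples because $\mu x_0$ has zero loss on them, and this fails under noise.

\section{Proofs of the Main Results}\label{sec:proofs}

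In both settings the point $\mu x_0$ is feasible, and we study the \emph{excess risk}
\[
 \Ex(x):=\bar{\mathcal R}(x)-\bar{\mathcal R}(\mu x_0).
\]
Convexity of $\Ex$ and of the feasible set gives the following.

\begin{fact}\label{fact}
Every point $x$ on the segment from $\mu x_0$ to a minimizer $\hat x$ is feasible and satisfies $\Ex(x)\le0$.
\end{fact}

Put $X:=yg$ and $\xi:=yPa$. The vector $Pa$ is symmetric and independent of $(g,f)$. Hence $\xi$ is a standard Gaussian vector in $x_0^\perp$, independent of $X$, and
\begin{equation}\label{eq:split}
 y\ip{a}{sx_0+v}=sX+\ip{\xi}{v}\qquad(s\in\R,\ v\perp x_0).
\end{equation}

\subsection{Tools From Empirical Process Theory}

We quote three textbook inequalities. The $\epsilon_i$ are independent uniform signs, independent of everything else.
\begin{itemize}
\item \emph{Contraction} \cite[Thm.~4.12, Eq.~(4.20)]{LT91}. If $A\subset\R^N$ is bounded, the $\psi_i$ are $1$-Lipschitz with $\psi_i(0)=0$, and $\Phi$ is convex and increasing, then
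$\E\,\Phi(\sup_{z\in A}\sum_i\epsilon_i\psi_i(z_i))\le\E\,\Phi(\sup_{z\in A}\sum_i\epsilon_iz_i)$.
\item \emph{Gaussian concentration} \cite[Thm.~5.5]{BLM13}. If $b$ is a standard Gaussian vector and $F$ is $r$-Lipschitz, then $\E e^{\tau F(b)}\le e^{\tau\E F(b)+\tau^2r^2/2}$ for all $\tau>0$.
\item \emph{Bernstein's inequality} \cite[Secs.~2.7--2.8]{BLM13}. If $Y$ is a sum of independent $[0,1]$-valued variables and $\E Y\le k$, then $\PP[|Y-\E Y|\ge\delta k]\le2e^{-\delta^2k/3}$ for $\delta\in(0,1]$.
\end{itemize}

\begin{lemma}\label{lem:dev}
Let $b$ be a standard Gaussian vector in a subspace $H\subset\R^n$, and let $\psi\colon\R\to\R$ be a random $1$-Lipschitz function with $\psi(0)=0$, possibly dependent on $b$. Let $(b_i,\psi_i)$, $i=1,\dots,N$, be independent copies of $(b,\psi)$. If $\emptyset\ne T\subset H\cap rB_2^n$ and $\eta\in(0,1)$, then with probability at least $1-\eta$,
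\[
 \frac1N\sum_{i=1}^N\psi_i(\ip{b_i}{h})\ \ge\ \E\,\psi(\ip{b}{h})-\frac{2w(T)+r\sqrt{8\log(\eta^{-1})}}{\sqrt N}
 \qquad\text{for all }h\in T.
\]
\end{lemma}

\begin{proof}
Let $Y_i(h)=\psi_i(\ip{b_i}{h})$, let $Y_i'$ be independent copies, and set $\Delta=\sup_{h\in T}\sum_i(\E Y_i(h)-Y_i(h))$. For $\tau>0$,
\begin{align*}
 \E e^{\tau\Delta}
 &\le\E\exp\Big(\tau\sup_{h\in T}\sum_i\epsilon_i\big(Y_i'(h)-Y_i(h)\big)\Big)
 \le\E\exp\Big(2\tau\sup_{h\in T}\sum_i\epsilon_iY_i(h)\Big)\\
 &\le\E\exp\Big(2\tau\sup_{h\in T}\Big\langle\sum_i\epsilon_ib_i,h\Big\rangle\Big)
 \le\exp\big(2\tau\sqrt N\,w(T)+2\tau^2Nr^2\big).
\end{align*}
The first step is Jensen's inequality and symmetry, and the second is Cauchy--Schwarz. The third is contraction, applied conditionally on the pairs $(b_i,\psi_i)$. The last is Gaussian concentration, since $\sum_i\epsilon_ib_i$ has the law of $\sqrt N\,b$. Markov's inequality with $\tau=z/(4Nr^2)$ gives $\PP[\Delta\ge2\sqrt N\,w(T)+z]\le e^{-z^2/(8Nr^2)}$. Take $z=r\sqrt{8N\log(\eta^{-1})}$.
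\end{proof}

\subsection{Proof of Theorem~\ref{thm:ball} (Subsets of the Unit Ball)}

Since $|X|=|g|$ is integrable and has no atoms, $R(s)=\E\,\ell(sX)$ is differentiable with $R'(s)=-\E[X\ind_{\{sX<1\}}]$.

\begin{lemma}\label{lem:mu}
We have $\mu>0$, $\lambda\le4\varphi(1/\mu)$, and $1/\mu\lesssim\sqrt{\log(\lambda^{-1})}$.
\end{lemma}

\begin{proof}
By (C1), $R'(0)=-\lambda<0$, so $\mu>0$. If $\mu=1$, then $\lambda\le\E|g|<0.8<4\varphi(1)$. If $\mu<1$, then $R'(\mu)=0$, and therefore
\[
 \lambda=\E[X\ind_{\{X\ge1/\mu\}}]\le\E[|g|\ind_{\{|g|\ge1/\mu\}}]=2\varphi(1/\mu).
\]
In both cases $\mu^{-2}\le2\log(2/\lambda)\lesssim\log(\lambda^{-1})$, as $\lambda<0.8$.
\end{proof}

\begin{lemma}\label{lem:growth}
If $x\in B_2^n$ and $r:=\|x-\mu x_0\|\le\mu$, then $\E\,\Ex(x)\ge\lambda r^2/300$.
\end{lemma}

\begin{proof}
Write $x=(\mu+\alpha)x_0+v$ with $v\perp x_0$, and let $\beta=\|v\|$. Then $|\alpha|+\beta\ge r$ and $\mu+\alpha\in[0,1]$. By \eqref{eq:split}, $\E\,\Ex(x)=\E[\ell(W)-\ell(U)]$, where
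\[
 U=\mu X,\qquad W=U+\alpha X+\beta\gamma,
\]
and $\gamma\sim\mathcal N(0,1)$ is independent of $X$. The hinge loss satisfies the identity
\begin{equation}\label{eq:identity}
 \ell(W)-\ell(U)=(U-W)\ind_{\{U<1\}}+|W-1|\,\ind_{\{U<1\le W\text{ or }W<1\le U\}}.
\end{equation}
The first term has mean $\alpha R'(\mu)$. This is non-negative, because $\mu$ minimizes $R$ on $[0,1]$ and $\mu+\alpha\in[0,1]$.

The second term is non-negative. To bound its mean, let $\sigma=\sign(\alpha)$ and consider the event
\[
 A=\{0<\sigma(1/\mu-X)<r/4\}\cap\{\sigma\gamma\ge1\}.
\]
Since $r\le\mu\le1$, on $A$ we have $X\ge\frac34$, and so
\[
 0<\sigma(1-U)<\tfrac r4,\qquad\sigma(W-U)\ge\tfrac34|\alpha|+\beta\ge\tfrac{3r}4 .
\]
Thus $U$ and $W$ lie on opposite sides of $1$, and the second term is at least $r/2$ on $A$.

For every interval $J\subset(0,\infty)$, condition (C2) gives
\[
 \PP[X\in J]=\E\Big[\ind_{\{|g|\in J\}}\frac{1+f(g)\sign(g)}2\Big]\ge\tfrac12\PP[|g|\in J]=\int_J\varphi .
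\]
Moreover, $\varphi(1/\mu+r/4)\ge e^{-9/32}\varphi(1/\mu)\ge3\lambda/16$ by $r\le\mu\le1$ and Lemma~\ref{lem:mu}. As $\PP[\gamma\ge1]>0.15$, we conclude that
\[
 \E\,\Ex(x)\ge\frac r2\,\PP[A]\ge\frac r2\cdot\frac r4\cdot\frac{3\lambda}{16}\cdot0.15\ge\frac{\lambda r^2}{300}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Apply Lemma~\ref{lem:dev} with $b=a$, $\psi(z)=\ell(\mu X+yz)-\ell(\mu X)$, and $T=(K-\mu x_0)\cap tB_2^n$. The empirical mean in the lemma is $\Ex(\mu x_0+h)$. By Lemma~\ref{lem:growth} and \eqref{eq:mball}, with probability at least $1-\eta$, every $x\in K$ with $\|x-\mu x_0\|=t/2$ satisfies
\[
 \Ex(x)\ge\frac{\lambda t^2}{1200}-t\,\frac{2\sqrt{d_t(K-\mu x_0)}+\sqrt{8\log(\eta^{-1})}}{\sqrt m}>0.
\]
Fact~\ref{fact} then forces $\|\hat x-\mu x_0\|<t/2$. In particular $\hat x\neq0$, and
\[
 \err\le\Big\|x_0-\frac{\hat x}\mu\Big\|+\Big|\frac{\|\hat x\|}{\mu}-1\Big|\le\frac t\mu .
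\]
The remaining claims are in Lemma~\ref{lem:mu}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:general} and Corollary~\ref{cor:general} (General Convex Sets)}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Here $X=|g|$. Set $u_i=\mu|\ip{a_i}{x_0}|$ and $\xi_i=y_iPa_i$, and let
\[
 I=\{i:u_i\le1\},\qquad N=|I|,\qquad S=\sum_{i\in I}u_i,\qquad\psi=\ell-1 .
\]

\emph{Step 1: A pointwise inequality.}
Let $x=(1+\theta)\mu x_0+v\in Z$. For $i\in I$ we have $\ell(u_i)=1-u_i$. Since $\ell$ is $1$-Lipschitz and $(1+\theta)u_i\ge0$,
\begin{equation}\label{eq:key}
 \ell\big((1+\theta)u_i+\ip{\xi_i}{v}\big)-\ell(u_i)\ \ge\ \psi(\ip{\xi_i}{v})-\theta u_i .
\end{equation}
For $i\notin I$ the left-hand side is non-negative, because $\ell(u_i)=0$. Summing over $i$ and using \eqref{eq:split}, we get
\begin{equation}\label{eq:sum}
 m\,\Ex(x)\ge\sum_{i\in I}\psi(\ip{\xi_i}{v})-\theta S .
\end{equation}

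\emph{Step 2: Concentration.}
Put $k=m/\mu$. As $\mu\ge1$,
\[
 \E S\le\E N\le2\varphi(0)k\le0.8k,\qquad
 \E S=2m\mu\int_0^{1/\mu}z\varphi(z)\,dz\ge\varphi(1)k\ge0.24k .
\]
By \eqref{eq:mgen} and Bernstein's inequality with $\delta=0.04$, we have $k/5\le S\le N\le k$ with probability at least $1-\eta/2$. Condition on values of $u_1,\dots,u_m$ for which this holds. The $\xi_i$, $i\in I$, are still independent standard Gaussian vectors in $x_0^\perp$.

Since $\psi(z)=[z-1]_+-z$, we have $\E\,\psi(\ip{\xi}{v})=\kappa(\|v\|)$, where
\[
 \kappa(\beta):=\E[\beta g-1]_+\ge0,\qquad\kappa(1)=\varphi(1)-\PP[g>1]>0.08 .
\]
Apply Lemma~\ref{lem:dev} to these $N$ vectors with $T=V$, $r=1$, and $\eta/2$ in place of $\eta$. Its error term is at most $0.04$, by $N\ge k/5$ and \eqref{eq:mgen}. In view of \eqref{eq:sum}, the following holds with overall probability at least $1-\eta$: we have $S/N\in[\frac15,1]$, and
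\begin{equation}\label{eq:theta}
 \theta\,\frac SN\ \ge\ \kappa(\|v\|)-0.04
 \qquad\text{for all }x=(1+\theta)\mu x_0+v\in\mu K\cap Z\text{ with }\Ex(x)\le0 .
\end{equation}

\emph{Step 3: The direction of a minimizer.}
If $\hat x\in Z$, then $\ip{\hat x}{x_0}\ge\mu/2$ and $\|P\hat x\|\le1$. Otherwise, $\hat x=\mu x_0+\tau(x-\mu x_0)$ for some $\tau>1$ and some $x=(1+\theta)\mu x_0+v\in\partial Z$. By Fact~\ref{fact}, inequality \eqref{eq:theta} applies to $x$. It gives $\theta\ge-\frac15$, and it gives $\theta\ge\frac1{25}$ if $\|v\|=1$. A point of $\partial Z$ has $\|v\|=1$ or $\theta=\pm\frac12$, so $\theta\ge\frac1{25}$ in either case. Consequently,
\[
 \ip{\hat x}{x_0}=\mu(1+\tau\theta)\ge\mu\tau/25,\qquad\|P\hat x\|\le\tau .
\]
Whether or not $\hat x\in Z$, the angle $\omega$ between $\hat x$ and $x_0$ is thus acute with $\tan\omega\le25/\mu$. The error equals $2\sin(\omega/2)\le\tan\omega$.
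\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Since $\mu,t_0\ge1$, it suffices to show that
\[
 w(V)\le\min\big\{\mu\,w(K),\ 2\mu\sqrt{d_0},\ t_0\sqrt{d_0}\big\}.
\]
Jensen's inequality and $\E[a\mid Pa]=Pa$ give $w(PT)\le w(T)$ for every bounded set $T$. The first bound follows from $V\subset P(\mu K)$.

Next, suppose that every $v\in V$ equals $Px$ for some $x\in\mu K$ with $\|x-\mu x_0\|\le\rho$. Then $V\subset P(\mathcal C(K,x_0)\cap\rho B_2^n)$, and so $w(V)\le\rho\sqrt{d_0}$. The value $\rho=2\mu$ works, because $Z\subset\mu x_0+2\mu B_2^n$. The value $\rho=t_0$ works too. Indeed, given $x\in\mu K\cap Z$, let $x'=x+\tau x_0$ with $\tau\ge0$ maximal subject to $x'\in\mu K$. Then $Px'=Px$ and $x'\in\partial(\mu K)\cap\Cyl$, so $\|x'-\mu x_0\|\le t_0$.
\end{proof}

\end{document}
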